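# Independent rays and persistent oscillations in a turbulence-condensate system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional Gross-Pitaevskii equation in a periodic box, with a large condensate $N$ and infinitely many waves of order-one amplitude. We prove that the waves split into independent Korteweg-de Vries systems, one for each rational direction. For analytic data the error is $O(1/N)$ over the nonlinear time $\sqrt N$, and it stays small up to times $N^{9/16}$. Throughout this interval the oscillations of the condensate do not decay. The phase of two unequal counter-propagating waves is locked within $O(N^{-1/2})$ of $\pi$, which accounts for the closed phase loops that the three-wave model leaves unexplained.

---

A coherent flow that grows out of turbulence changes the way the remaining fluctuations interact. The cleanest setting in which to follow this change is a uniform condensate carrying sound waves. Even there, the periodic exchange of particles between the condensate and the waves has been described by keeping a few modes and discarding the rest.

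We work with the nonlinear Schrödinger, or Gross-Pitaevskii, equation

$$i\psi_t+\nabla^2\psi-|\psi|^2\psi=0 \tag{1}$$

in the $2\pi\times2\pi$ periodic box, where it is globally well posed in $H^1$ [1]. An overline denotes the spatial average, a star denotes complex conjugation, and $\|\cdot\|$ is the root-mean-square norm. The total number of waves $N=\overline{|\psi|^2}$ is conserved, while the condensate $N_0=|\overline\psi|^2$ is not.

Simulations show sustained oscillations of $N_0$ [2,3]. Miller, Vladimirova and Falkovich [4] explained them by a model of the condensate and two counter-propagating waves of equal intensity $n$. With $\phi_k=\arg\psi_k$ and $\theta=2\phi_0-\phi_k-\phi_{-k}$, its Hamiltonian is

$$H=2k^2n+\tfrac12N^2+2n(N-2n)(1+\cos\theta)+n^2. \tag{2}$$

For small $n$ the model reproduces the frequency $2\Omega_k$, where $\Omega_k^2=2Nk^2+k^4$. It also gives the cusps of the amplitude and the concentration of $\theta$ near $\pi$. It does not say why the other modes can be ignored, or for how long. Moreover, it makes $\theta$ rotate, whereas the simulated phase traces closed loops. This discrepancy was left open in [4].

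The idea that sound interacts mainly along rays in wavenumber space goes back at least to Newell and Aucoin [5], and such jets are seen in simulations [6]. The same resonant reduction underlies low Mach number limits in periodic domains [7,8], where dispersion does not survive the limit. The Korteweg-de Vries (KdV) limit of (1) has been proved on the line [9–11], and a Kadomtsev-Petviashvili limit for waves close to one direction [10]. Related results cover anisotropic lattices [12] and logarithmically long times for the Boussinesq equation [13]. Long-time stability of the condensate is known for almost every fixed $N$, when the perturbation is below an $N$-dependent threshold [14].

Here we treat the full equation (1), with waves of order-one amplitude running in all directions, as $N\to\infty$. This regime is suggested by [4], where the low modes change little with $N$. We derive its limiting dynamics and prove that the description holds a power of $N$ beyond the nonlinear time. We then obtain the oscillations and the phase loops from it.

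We begin with the interaction of the waves. Introduce a small parameter, a fast time and a slow time:

$$\varepsilon=(2N)^{-1/2},\qquad s=t/\varepsilon,\qquad \tau=\varepsilon t .$$

Up to a uniform phase, write the field as

$$\Psi=\sqrt{N+\eta}\;e^{i\varepsilon\chi}, \tag{3}$$

where $\eta,\chi$ are real and have zero mean. With $v=\nabla\chi$ and $\rho=1+2\varepsilon^2\eta$, Eq. (1) becomes

$$\eta_s+\nabla\cdot(\rho v)=0,\qquad v_s+\nabla\big(\eta+\varepsilon^2|v|^2-\varepsilon^2\nabla^2\eta-\varepsilon^4G\big)=0, \tag{4}$$

where $G=-2\eta\nabla^2\eta/\rho-|\nabla\eta|^2/\rho^2$.

Label the waves by $j=(k,\pm)$, with $k\in\mathbb Z^2\setminus\{0\}$, and set

$$\omega_j=\pm|k|,\qquad e_j=k/\omega_j,\qquad a_j=\tfrac12(\eta_k+e_j\cdot v_k).$$

Then $\eta_k=\sum_\pm a_j$ and $v_k=\sum_\pm e_ja_j$. We denote the field (3) by $\Psi[a]$. With $j'=(k,\mp)$, Eq. (4) reads

$$\partial_\tau a_j=-i\omega_j\Big[\frac{a_j}{\varepsilon^2}+\frac{k^2}2(a_j+a_{j'})+\frac12\sum_{k_1+k_2=k}V_{j12}\,a_1a_2-\frac{\varepsilon^2}2G_k\Big], \tag{5}$$

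where $V_{j12}=e_j\cdot e_1+e_j\cdot e_2+e_1\cdot e_2$ and the sum includes both signs.

The detuning $\Delta=\omega_1+\omega_2-\omega_j$ of a triad satisfies

$$\Delta\,(\omega_1+\omega_2+\omega_j)=2\omega_1\omega_2(1-e_1\cdot e_2).$$

Nonparallel integer vectors have $|k_1\times k_2|\ge1$. Hence $e_1\ne e_2$ implies $1-e_1\cdot e_2\ge1/(2k_1^2k_2^2)$. If instead $e_1=e_2\ne e_j$, then $|\Delta|=2|k|$. So $\Delta=0$ exactly when $e_1=e_2=e_j$, and for all other triads

$$1/|\Delta|\le2|k_1||k_2|(|k_1|+|k_2|). \tag{6}$$

Resonant waves therefore share a direction $e=p/|p|$, where $p$ is a primitive integer vector. We call such a family a ray. Its frequencies are the nonzero multiples of $|p|$, and $V=3$ on it. Keeping only the resonant terms of (5) gives, on each ray,

$$u_\tau+3uu_\xi-\tfrac12u_{\xi\xi\xi}=0, \tag{7}$$

for a real function $u=u_e(\xi,\tau)$ of zero mean and period $2\pi/|p|$. The fields are then

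$$\eta=\sum_eu_e(e\cdot x-s,\tau),\qquad \nabla\chi=\sum_ee\,u_e(e\cdot x-s,\tau). \tag{8}$$

To state how accurate this is, we use the norms

$$\|a\|_{m,\sigma}^2=\sum_j|k|^{2m}e^{2\sigma|k|}|a_j|^2,\qquad |a|_\sigma=\sum_j|k|e^{\sigma|k|}|a_j|,$$

with $\|a\|=\|a\|_{0,0}$, and the energy distance

$$d(\psi,\Psi)=\min_\vartheta\|\psi-e^{i\vartheta}\Psi\|_{H^1}+\big\||\psi|^2-|\Psi|^2\big\|.$$

**Theorem.** *For every $R\ge1$ there are constants $C$ and $N_*$ with the following property. Let $N\ge N_*$ and $1\le T\le N^{1/16}$, and let the amplitudes $a^0$ of real fields satisfy $\|a^0\|_{3,1/T}\le R$. Solve (7) on every ray with $u_e(\xi,0)=\sum_{e_j=e}a^0_je^{i\omega_j\xi}$, and define $\Psi(t)$ by (3) and (8). Then every $H^1$ solution of (1) with $\overline{|\psi|^2}=N$ satisfies, for $0\le\tau\le T$,*

$$d\big(\psi(t),\Psi(t)\big)\le\delta:=C\Big[\frac{T^9}N+e^{C\tau}d\big(\psi(0),\Psi(0)\big)\Big]. \tag{9}$$

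No smallness of $R$ is required. For fixed analytic data and $\psi(0)=\Psi(0)$, the error is $O(1/N)$ when $\tau$ is bounded, and $O(N^{-7/16})$ up to $t=N^{9/16}$. If only $\|a^0\|_{3,0}\le R$ is known, one can cut the data at $|k|=T=N^{1/16}$. The discarded part adds $O(T^{-3})$ to the initial distance, so the error still vanishes for $\tau$ up to a small multiple of $\ln N$.

The proof has four steps. The last one amplifies errors by $e^{C\tau}$, so we first construct an approximate solution whose residual is exponentially small. Put $K=N^{1/8}\ln N$ and $\sigma=\kappa/T$, where $\kappa\in(0,1]$ will be fixed below. Uniformly in $T$,

$$T\varepsilon^2K^7\to0,\qquad K^2T^9/N\to0,\qquad \sigma K\ge\kappa N^{1/16}\ln N. \tag{10}$$

*First, we remove the nonresonant terms.* Let $a(\tau)$ solve (5) with all indices restricted to $|k|\le K$, starting from the corresponding part of $a^0$. Assume for now that $\|a\|_{1,\sigma}\le M$. Constants in this step may depend on $M$ and $\kappa$.

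Write the truncated system as $\partial_\tau a=-i\varepsilon^{-2}\omega a+F(a)$. Let $Z(a)$ be the part of $F$ made of the term $-i\omega^3a/2$ and the resonant triads. Thus $Z$ is the truncated KdV vector field on each ray. Substitute

$$b=a+\varepsilon^2\Phi(a),\qquad \Phi_j=\frac{k^2}4a_{j'}-\frac{\omega_j}2\sum_{\Delta\ne0}\frac{V_{j12}}\Delta a_1a_2\quad(|k|\le K).$$

This preserves the reality of the fields. The fast rotation of $\Phi$ cancels the term with $a_{j'}$ and all nonresonant triads, leaving

$$\partial_\tau b=-i\varepsilon^{-2}\omega b+Z(b)+r,$$
$$r=Z(a)-Z(b)+\tfrac i2\varepsilon^2\omega G+\varepsilon^2\Phi'(a)F(a).$$

For truncated arrays,

$$\|a\|_{m+1,\sigma}\le\lambda\|a\|_{m,\sigma},\qquad |a|_\sigma\le C\lambda\|a\|_{1,\sigma}$$

with $\lambda=K$. Both inequalities also hold with $\lambda=CT$ if $\sigma$ is lowered by a fixed fraction on the left. Convolutions obey Young's inequality, $\|a\star\tilde a\|_{0,\sigma}\le\|a\|_{0,\sigma}|\tilde a|_\sigma$.

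We count the powers of $\lambda$ lost in the norm $\|\cdot\|_{1,\sigma}$.

- The dispersive terms lose three. The triad sum loses two, because its coefficients are at most $3|k|/2$.
- Since $\varepsilon^2|a|_\sigma$ is small, the geometric series shows that multiplication by $1/\rho$ is bounded. So $\|G\|_{0,\sigma}\le C|a|_\sigma\|a\|_{2,\sigma}\le C\lambda^2$, and $\omega G$ loses four. As $\varepsilon^2\lambda\le1$, $F$ loses three.
- By (6), the quadratic coefficients of $\Phi$, multiplied by $|k|$, are at most $C|k_1||k_2|(|k_1|^3+|k_2|^3)$. So $\Phi$ and $\Phi'$ lose four.

The two choices of $\lambda$ now give

$$\begin{aligned}\|b-a\|_{1,\sigma}&\le C\varepsilon^2K^4,&\qquad\|r\|_{1,\sigma}&\le C\varepsilon^2K^7,\\ \|b-a\|&\le C\varepsilon^2T^4,&\|r\|&\le C\varepsilon^2T^7.\end{aligned} \tag{11}$$

Since $Z$ commutes with the fast rotation, the amplitudes $c_j=b_je^{i\omega_js}$ satisfy

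$$\partial_\tau c=Z(c)+\tilde r, \tag{12}$$

where $\tilde r$ has the same norms as $r$.

*Second, we show that the assumed bound persists for $\tau\le T$.* We use an almost conserved analytic norm with a cubic correction, a device developed for KdV in [15]. Label the modes of a ray by $\omega$ and define

$$I=\sum_e\Big[\sum_\omega\omega^2e^{2\sigma|\omega|}|c_\omega|^2+\sum_{\omega_1+\omega_2+\omega_3=0}(2+\gamma)\,c_1c_2c_3\Big],$$

$$\gamma=\frac23\,\frac{g(\omega_1)+g(\omega_2)+g(\omega_3)}{\omega_1\omega_2\omega_3},\qquad g(\omega)=\omega^3\big(e^{2\sigma|\omega|}-1\big).$$

In this step $C_0$ and $C_1$ are absolute constants.

The function $g$ is odd and $|g'(\omega)|\le8\sigma|\omega|^3e^{2\sigma|\omega|}$. By symmetry we may take $\omega_1\ge\omega_2>0$. Then

$$|g(\omega_1+\omega_2)-g(\omega_1)-g(\omega_2)|\le2\omega_2\max_{[0,|\omega_3|]}|g'|.$$

Since $\omega_1\ge|\omega_3|/2$, this gives

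$$|\gamma|\le C_0\,\sigma\max_i|\omega_i|\;e^{\sigma(|\omega_1|+|\omega_2|+|\omega_3|)}. \tag{13}$$

Now differentiate $I$ along $Z$. The first sum contributes $i\sum\big(\sum_i\omega_i^3e^{2\sigma|\omega_i|}\big)c_1c_2c_3$. Because $\sum_i\omega_i^3=3\omega_1\omega_2\omega_3$, dispersion acting on the second sum cancels this exactly. What remains on each ray is

$$-\frac{9i}2\sum(2+\gamma)\,\omega_3\,c_1c_2c_4c_5,\qquad \omega_3=\omega_4+\omega_5=-\omega_1-\omega_2,\quad0<|\omega_3|\le K.$$

The part without $\gamma$ changes sign under $(1,2)\leftrightarrow(4,5)$, so it vanishes. In the rest we use (13) together with

$$|\omega_3|\max_{i\le3}|\omega_i|\le(|\omega_1|+|\omega_2|)(|\omega_4|+|\omega_5|),\qquad|\omega_3|\le|\omega_4|+|\omega_5|.$$

Let $m_e$ be the norm $\|\cdot\|_{1,\sigma}$ of the ray. Its frequencies are multiples of $|p|\ge1$, so $\sum_\omega e^{\sigma|\omega|}|c_\omega|\le2m_e$. We place the two factors that carry a frequency in $\ell^2$ and the other two in $\ell^1$. The quartic sum is then at most $C_0\sigma m_e^4$.

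The cubic terms and the forcing are bounded by the same inequalities. Summing over rays, with $m=\|c\|_{1,\sigma}$, we obtain

$$|I-m^2|\le C_0\big(\|c\|^2m+\sigma m^3\big),\qquad|\partial_\tau I|\le C_0\big[\sigma m^4+(m+m^2)\|r\|_{1,\sigma}\big].$$

The flow of $Z$ conserves $\|c\|$. For large $N$, (10) and (11) therefore give $\|c\|\le2R$, $m\le M+1$ and $I(0)\le C_1R^3$. Choose $\kappa$ so that $C_0\kappa[(M+1)^3+(M+1)^4]\le1$. Integrating over $\tau\le T$ and increasing $N_*$ if necessary, we find

$$m^2\le C_1R^3+4C_0R^2m+2 .$$

Hence $m\le m_*$, where $m_*\ge R$ depends only on $R$. We take $M=m_*+1$. By (11), $\|a\|_{1,\sigma}$ can never reach $M$, so the assumption holds on all of $[0,T]$. From now on constants depend only on $R$.

*Third, we compare $c$ with the exact solutions of (7).* The substitution $u=|p|^2q$, $y=|p|\xi$, $t'=-|p|^3\tau/2$ turns (7) into $q_{t'}=6qq_y-q_{yyy}$ on a circle of length $2\pi$. We need three known facts about its flow $S(t')$ on real functions of zero mean.

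- (a) There is a real analytic diffeomorphism $q\mapsto z$ from $L^2$ onto the sequences with $\sum_{n\ge1}n|z_n|^2<\infty$. It maps $0$ to $0$, and in these coordinates the flow is $z_n\mapsto z_ne^{-i\nu_nt'}$ [16].
- (b) The map $q\mapsto(\nu_n-n^3)_{n\ge1}$ is real analytic from $L^2$ to $\ell^\infty$ [17].
- (c) The polynomial conservation laws [16] give $\|S(t')q\|_{H^l}\le C\|q\|_{H^l}$ for $l=1,3$, with $C$ uniform on bounded sets of $H^l$.

Balls of $H^1$ are compact in $L^2$. The maps in (a) and (b), and the inverse of (a), are therefore Lipschitz on the union of the orbits that start in such a ball. It follows that

$$\|S(t')q-S(t')\tilde q\|\le C\big(1+|t'|\,\|q\|\big)\|q-\tilde q\|.$$

On each ray, $|t'|\,\|q\|\le\tau\|u_\xi\|/2$. So on bounded sets of $H^1$, the flow $S_\tau$ of (7) has $L^2$ Lipschitz constant $C(1+\tau)$, uniformly in $p$.

By (12), the profile $c_e$ of a ray solves the untruncated Eq. (7) with a forcing $h_e$. This forcing consists of $\tilde r$ and the discarded harmonics $|\omega|>K$, whose total norm is at most $CK^2e^{-\sigma K}$. Hence $\|h\|\le CT^7/N$.

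The curve $\tau'\mapsto S_{\tau-\tau'}c_e(\tau')$ moves in $L^2$ with speed at most $CT\|h_e(\tau')\|$. Therefore

$$\|c_e(\tau)-u_e(\tau)\|\le CT\Big(\|c_e(0)-u_e(0)\|+\int_0^\tau\|h_e\|\,d\tau'\Big).$$

Let $A(\tau)$ be the amplitudes of the fields (8), so that $\Psi=\Psi[A]$. We sum over rays by Minkowski's inequality and use (11) and (c). This gives

$$\|a-A\|\le CT^9/N,\qquad\|A\|_{3,0}\le C. \tag{14}$$

In particular, $|A|_0\le C$ and, by (10),

$$|a|_0\le|A|_0+CK^2\|a-A\|\le C. \tag{15}$$

Since $\|a\|_{2,0}\le CT$, interpolation also gives $\|a-A\|_{1,0}\le C\varepsilon T^5$. Put $\Psi_K=\Psi[a]$. Differentiating (3) and using these bounds, we get

$$d(\Psi_K,\Psi)\le C\big(\|a-A\|+\varepsilon\|a-A\|_{1,0}\big)\le CT^9/N. \tag{16}$$

*Fourth, we compare $\Psi_K$ with $\psi$* by the modulated energy method [18]. Define the residual $f$ by

$$i\partial_t\Psi_K+\nabla^2\Psi_K-|\Psi_K|^2\Psi_K=f\Psi_K .$$

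Both $\operatorname{Im}f$ and $\nabla f$ come only from the harmonics $|k|>K$ of the nonlinear terms in (4). The analytic bound of the second step thus gives

$$\|\operatorname{Im}f\|_\infty+\|\nabla f\|_\infty\le N^Ce^{-\sigma K}.$$

Let $P=|\Psi_K|^2$, $w=\psi/\Psi_K$ and $U=2\varepsilon v$, where $v$ is the velocity built from $a$. Define

$$E=\overline{P|\nabla w|^2+\tfrac12P^2(|w|^2-1)^2}.$$

The quantities $\sqrt E$ and $d(\psi,\Psi_K)$ are equivalent, uniformly in $N$. Indeed, $N/2\le P\le2N$ and $|\nabla\Psi_K|\le C$, so $\|\psi-e^{i\vartheta}\Psi_K\|_{H^1}$ is comparable to $\sqrt N\|w-e^{i\vartheta}\|_{H^1}$. For $\vartheta=\arg\overline w$, the Poincaré inequality gives $\|w-e^{i\vartheta}\|\le2\|\nabla w\|+\||w|^2-1\|$.

The equations for $\psi$ and $\Psi_K$ imply

$$P_t+\nabla\cdot(PU)=2P\operatorname{Im}f,\qquad w_t+U\cdot\nabla w=-\frac iP\frac{\delta E}{\delta w^*}+ifw .$$

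The variational term does not change $E$. Integrating the transport terms by parts, we find

$$\begin{aligned}\frac{dE}{dt}={}&-\overline{2P\,\partial_iU_l\operatorname{Re}(\partial_iw^*\partial_lw)+\tfrac12(\nabla\cdot U)(|\psi|^2-P)^2}\\&+\overline{2P\operatorname{Re}(iw\nabla f\cdot\nabla w^*)-2P(|\psi|^2-P)\operatorname{Im}f}\,.\end{aligned}$$

This identity holds for smooth $\psi$. Its integrated form extends to $H^1$ by continuous dependence on the data [1].

By (15), $\|\nabla U\|_\infty\le C\varepsilon$. Also $\overline{P|w|^2}=N$. Gronwall's inequality then yields

$$d(\psi,\Psi_K)\le Ce^{C\tau}\big[d(\psi(0),\Psi_K(0))+N^Ce^{-\sigma K}\big].$$

Replacing $\Psi_K(0)$ by $\Psi(0)$ costs at most $Ce^{-K/T}$. By (10), $N^Ce^{CT-\sigma K}\le1/N$ for large $N$. Adding (16) proves (9). ∎

We now apply the theorem to the oscillations, assuming $\delta\le1$. Write $\psi e^{-i\vartheta}=\Psi+\zeta$ with the optimal $\vartheta$, so that $\|\zeta\|_{H^1}\le\delta$. We have

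$$2\sqrt N\operatorname{Re}\zeta=|\psi|^2-|\Psi|^2-2\operatorname{Re}\big[(\Psi-\sqrt N)^*\zeta\big]-|\zeta|^2 .$$

Since $\Psi-\sqrt N$ is bounded and $H^1\subset L^4$, this gives $\|\operatorname{Re}\zeta\|\le C\varepsilon\delta$. Expanding (3), we obtain real fields $X,Y$ with

$$\psi e^{-i\vartheta}=\sqrt N+\frac{iX+\varepsilon Y}{\sqrt2},\qquad\|X-\chi\|+\|Y-\eta+\tfrac12\chi^2\|\le C\delta. \tag{17}$$

Let $i|k|\alpha_k(\tau)$ be the coefficient of $e^{i|k|\xi}$ in $u_{k/|k|}$. Then (8) says that

$$\chi_k=\alpha_ke^{-i|k|s}+\alpha_{-k}^*e^{i|k|s},$$

and $\eta_k=-\partial_s\chi_k$ at fixed $\tau$. Since $N-N_0=\|\psi-\overline\psi\|^2$, Eq. (17) gives

$$N-N_0(t)=\sum_k|\alpha_k|^2+\operatorname{Re}\sum_k\alpha_k\alpha_{-k}\,e^{-2i|k|\sqrt{2N}\,t}+O(\delta). \tag{18}$$

The frequencies agree to leading order with the lines $2\sqrt{2N_0}$ and $4\sqrt{N_0}$ reported in [4]. Their amplitudes are products of waves on opposite rays, which evolve independently.

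For fixed analytic data, the functions $\alpha_k(\tau)$ do not depend on $N$. By (a) they are almost periodic, and so is the amplitude $\sum_{|k|=k_0}\alpha_k\alpha_{-k}$ of each line. A line that is present initially therefore has a positive mean square. For any tolerance, it returns to its initial amplitude in every interval of $\tau$ of some fixed length. This is the precise sense in which the oscillations do not decay for $t\le N^{9/16}$. The energy $\overline{u_e^2}$ of every ray is conserved, so the angular distribution of energy is frozen over the same interval.

The nonlinearity of (1) thus changes the frequencies only by $O(N^{-1/2})$, for any fixed $R$. This explains their insensitivity to the fluctuation level, noted in [4], which the nonlinear model (2) does not reproduce. To see this, put $y_1=\sqrt n\sin(\theta/2)$ and $y_2=2\sqrt{Nn}\cos(\theta/2)$, whose Poisson bracket is $\sqrt N/2$. Then

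$$H=\tfrac12N^2+2k^2y_1^2+y_2^2+y_1^4+O(1/N),$$

and in the limit $\partial_s^2y_1=-k^2y_1-y_1^3$. For $n\sim k^2$ this predicts a spurious frequency shift comparable to the frequency itself. The truncation omits the second harmonic contained in the term $\chi^2/2$ of (17), which keeps the density nearly uniform.

Linear theory avoids that error, but it fails at $\tau\sim1$. By (7), a single wave $c_\omega$ generates its harmonic at the rate $\partial_\tau c_{2\omega}=-3i\omega c_\omega^2$.

Consider next the phase portrait. Equation (17) gives $|\psi_k|=|\chi_k|/\sqrt2+O(\varepsilon+\delta)$. During a fast period, $n=|\chi_k|^2/2$ oscillates sinusoidally between

$$n_\pm=\tfrac12\big(|\alpha_k|\pm|\alpha_{-k}|\big)^2 .$$

The cusped amplitude of [4] is the case $n_-=0$.

Suppose instead that $n_-$ is bounded away from zero and $\delta\to0$. By (17), $\phi_0=\vartheta+O(\varepsilon\delta)$ and

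$$\psi_k\psi_{-k}e^{-2i\vartheta}=-\tfrac12\big[|X_k|^2-2i\varepsilon\operatorname{Re}(Y_kX_k^*)-\varepsilon^2|Y_k|^2\big].$$

Therefore, modulo $2\pi$,

$$\theta_k=\pi-\varepsilon\frac{\partial_sn}n-\varepsilon\operatorname{Re}\frac{(\chi^2)_k}{\chi_k}+O(\varepsilon\delta). \tag{19}$$

The phase stays within $O(N^{-1/2})$ of $\pi$ and cannot wind. The first correction in (19) traces the closed curve

$$(\theta-\pi)^2=\frac{2k^2}N\,\frac{(n_+-n)(n-n_-)}{n^2}. \tag{20}$$

The second correction, which contains the other modes, deforms this loop but cannot open it. The loops tighten as $N$ grows, as was observed in [4]. At $n_-=0$, Eq. (20) reduces to the open trajectory of [4] near $\theta=\pi$. The locking thus comes from the inequality of the two waves, which model (2) excludes from the start.

For infinitesimal waves, the boundary between open and closed trajectories can be found exactly. Linear theory gives

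$$\psi_ke^{iNt}=l_+B_ke^{-i\Omega_kt}-l_-B_{-k}^*e^{i\Omega_kt},$$

with $l_\pm>0$, $l_+^2-l_-^2=1$ and $l_+^2+l_-^2=(k^2+N)/\Omega_k$. Each of $\psi_{\pm k}e^{iNt}$ winds in the direction of its larger term. The two windings add if $l_-/l_+<|B_k/B_{-k}|<l_+/l_-$, and they cancel outside this window.

For independent circular Gaussian amplitudes of equal variance, $|B_k/B_{-k}|^2<x$ has probability $x/(1+x)$. The probability of an open trajectory is then $\Omega_k/(k^2+N)$. It equals $0.10$ and $0.07$ for the two cases shown in [4], namely $N=400$, $k^2=2$ and $N=3600$, $k^2=9$.

A comment on scope is needed. The theorem concerns Eq. (1) without pumping or damping, with bounded energy above the condensate. It does not cover the broad thermal spectra of [3,4] or their changes of symmetry. We have not tracked $N_*$, so the comparison with those simulations is qualitative. The exponent $9/16$ comes from (10) and is not claimed to be optimal.

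In summary, for a large condensate and analytic fluctuations of any fixed size, the full equation has the following properties up to $t=N^{9/16}$: (i) the waves evolve as independent KdV rays, (ii) the condensate oscillates according to (18), without decay, and (iii) the phase of unequal counter-propagating waves is locked near $\pi$, with the shape (19).

**References**

[1] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[2] S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D **57**, 96 (1992).

[3] N. Vladimirova, S. Derevyanko, and G. Falkovich, Phys. Rev. E **85**, 010101 (2012).

[4] P. Miller, N. Vladimirova, and G. Falkovich, Phys. Rev. E **87**, 065202 (2013); arXiv:1302.6145.

[5] A. C. Newell and P. J. Aucoin, J. Fluid Mech. **49**, 593 (1971).

[6] E. A. Kochurin and E. A. Kuznetsov, arXiv:2211.09430.

[7] S. Schochet, J. Differential Equations **114**, 476 (1994); N. Masmoudi, Ann. Inst. H. Poincaré C **18**, 199 (2001).

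[8] D. Donatelli and P. Marcati, arXiv:1605.01276; C.-K. Lin and K.-C. Wu, arXiv:1512.00310.

[9] F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, arXiv:0810.4417 and arXiv:0903.4801.

[10] D. Chiron and F. Rousset, arXiv:0810.3868.

[11] G. Schneider and N. Thorin, arXiv:2611.24536; R. Wegner, arXiv:2606.10687.

[12] M. Gallone and S. Pasquali, arXiv:1911.12648.

[13] Y. Hong and J. Jang, arXiv:2609.30786.

[14] E. Faou, L. Gauckler, and C. Lubich, arXiv:1109.2407.

[15] S. Selberg and D. O. da Silva, arXiv:1508.06116; J. Huang and M. Wang, arXiv:1804.01628.

[16] T. Kappeler and J. Pöschel, *KdV & KAM* (Springer, 2003).

[17] T. Kappeler and J.-C. Molnar, arXiv:1605.06690.

[18] Y. Brenier, Comm. Partial Differential Equations **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).
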